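\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\wPhi}{\widetilde{\Phi}}
\newcommand{\Z}{\mathbb Z}

\title{Return probabilities under low moment conditions:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bendikov and Saloff-Coste showed that, on a compactly generated unimodular
group, a lower bound $\exp(-cn^\gamma)$ on the return probability of simple
random walk implies a lower bound $\exp(-Cn^{\gamma_\alpha})$ for all
symmetric random walks with a moment of order $\alpha\in(0,2)$, where
$\gamma_\alpha=\gamma/(\gamma+\alpha(1-\gamma)/2)$. We prove this theorem, in
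its original generality, from the Cauchy--Schwarz and triangle inequalities.
The proof tests the low moment walk on one convolution power of simple random
walk. We also give elementary proofs of the matching estimates for groups of
polynomial growth, groups of exponential growth with $\gamma=1/3$, and
lamplighter groups.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact, compactly generated, unimodular group with
identity $e$ and Haar measure $\lambda(dx)=dx$. Fix an open, symmetric,
relatively compact generating neighborhood $U$ of $e$, and set
\[
|x|=\min\{k\ge0: x\in U^k\},\qquad B(r)=\{x:|x|\le r\},\qquad
V(r)=\lambda(B(r)).
\]
A \emph{density} is a probability density with respect to $\lambda$. A density
$\phi$ is symmetric if $\phi(x^{-1})=\phi(x)$, and $\phi^{(n)}$ is its $n$th
convolution power. The letters $b,c,C$ stand for positive constants whose
values may change. We write $F_1\asymp F_2$ if $F_1/F_2$ stays between two such
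constants for large values of the variable.

\subsection{Return probabilities and moment conditions}

Fix a symmetric, continuous, compactly supported density $u$ which is positive
on $\overline U$. It plays the role of simple random walk. Set
\[
\Phi_G(n)=u^{(2n)}(e),\qquad n\ge1.
\]
Up to constant factors in $\Phi_G$ and in $n$, this function does not depend on
$u$; see \cite{PSC} and \cite[(1.1)]{BSC}. That fact explains the notation, but
our proofs work with any $u$ and do not use it.

We call $\rho:[0,\infty)\to[1,\infty)$ \emph{admissible} if it is nondecreasing
and unbounded and, for some $\theta\in(0,2)$ and $C_\rho\ge1$,
\begin{equation}\label{adm}
\rho(r)\le C_\rho\,(r/s)^\theta\rho(s),\qquad 0<s\le r.
\end{equation}
The following functions are admissible (take $\theta=\alpha$ for the first and
$\theta=1$ for the others):
\begin{itemize}
\item $\rho_\alpha(t)=(1+t)^\alpha$, $\alpha\in(0,2)$;
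\item $\rho^{\exp}_{a,\beta}(t)=\exp(a[\log(1+t)]^\beta)$, $a>0$,
$\beta\in(0,1)$;
\item $\rho^{\log}_a(t)=[\log(e+t)]^a$, $a>0$.
\end{itemize}

\begin{defin}[{\cite[Definitions 1.1 and 2.1]{BSC}}]\label{def}
Fix $K>1$ and a compact symmetric neighborhood $\Omega$ of $e$ with
$\lambda(\Omega)\ge1$. Let $M=\sup_{x\in\Omega^2}\rho(|x|)$. Then
$\Phi_{G,\rho}(n)$ is the infimum of $\phi^{(2n)}(e)$ over the symmetric
continuous densities $\phi\le K$ that satisfy
\begin{equation}\label{strong}
\int\rho(|x|)\phi(x)\,dx\le KM.
\end{equation}
The function $\wPhi_{G,\rho}$ is defined in the same way, with (\ref{strong})
replaced by the weak moment condition
\begin{equation}\label{weak}
\sup_{s>0}\ s\int_{\{\rho(|x|)>s\}}\phi(x)\,dx\le KM.
\end{equation}
\end{defin}

Markov's inequality gives $\Phi_{G,\rho}\ge\wPhi_{G,\rho}$.

\subsection{The results}

Our main purpose is to give a short proof of the following theorem of Bendikov
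and Saloff-Coste. It is Theorem 1.5 of \cite{BSC}, together with the weak moment
form given there in Theorem 3.2.

\begin{theorem}\label{th-main}
Let $\gamma\in(0,1)$ and suppose that $\Phi_G(n)\ge\exp(-cn^\gamma)$ for all
$n\ge1$. For each $\alpha\in(0,2)$ there is a constant $C$ such that, for all
$n\ge1$,
\[
\Phi_{G,\rho_\alpha}(n)\ge\wPhi_{G,\rho_\alpha}(n)\ge\exp(-Cn^{\gamma_\alpha}),
\qquad \gamma_\alpha=\frac{\gamma}{\gamma+(\alpha/2)(1-\gamma)}.
\]
\end{theorem}

The whole proof is in Section \ref{sec-main}. Sections
\ref{sec-low}--\ref{sec-wr} treat other moments and sharpness, and prove the
next statement.

\begin{theorem}\label{th-sharp}
Let the group $G$ and the function $N$ be as in one of the following cases.
\begin{itemize}
\item[\rm(a)] $V(r)\asymp r^D$ with $D>0$, and $N(r)=\log r$.
\item[\rm(b)] $G$ has exponential volume growth,
$\Phi_G(n)\ge\exp(-cn^{1/3})$ for all $n$, and $N(r)=r$.
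\item[\rm(c)] $G=(\Z/2\Z)\wr\Z^d$ with $d\ge1$, and $N(r)=r^d$.
\end{itemize}
If $\rho$ is admissible and $r_n\to\infty$ satisfies $N(r_n)\rho(r_n)\asymp n$,
then
\begin{equation}\label{twosided}
-\log\Phi_{G,\rho}(n)\asymp-\log\wPhi_{G,\rho}(n)\asymp N(r_n).
\end{equation}
In case {\rm(a)} we also have, for $\alpha\in(0,2)$,
\begin{equation}\label{poly}
\Phi_{G,\rho_\alpha}(n)\asymp\wPhi_{G,\rho_\alpha}(n)\asymp n^{-D/\alpha}.
\end{equation}
\end{theorem}

Solving $N(r)\rho(r)=n$ gives the following orders of magnitude in
(\ref{twosided}), with $d=1$ in case (b).
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 &\rho_\alpha&\rho^{\exp}_{a,\beta}&\rho^{\log}_a\\ \hline
\text{(a)}&\log n&(\log n)^{1/\beta}&n^{1/(1+a)}\\
\text{(b), (c)}&n^{d/(d+\alpha)}
 &n\exp\bigl(-(a+o(1))(d^{-1}\log n)^\beta\bigr)&n/(\log n)^a
\end{array}
\]
The decay exponents in Theorems 1.4, 1.6 and 1.7 of \cite{BSC} can be read from
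this table and (\ref{poly}). For $\wPhi_{G,\rho}$, such estimates are known
from \cite{BSC,SCZslow,SCZ}. For $\Phi_{G,\rho_\alpha}$, they remove the loss
in the upper bounds of \cite{BSC}. In particular, (\ref{poly}) gives the order
of $\Phi_{\Z,\rho_\alpha}$, which was left open in \cite[Section 1.4]{BSC} and
\cite[Remark 1.4]{SCZ}.

\subsection{Methodology and earlier work}

The proof of Theorem \ref{th-main} in \cite{BSC} has three parts: an
interpolation inequality for quadratic forms, a comparison of spectral
distributions through the von Neumann trace, and Tauberian estimates.

The closest earlier work, and the simplest earlier proof that we know, is due
to Saloff-Coste and Zheng \cite{SCZ}. It is written for finitely generated
groups and goes through the spectral profile, in four steps.
\begin{enumerate}
\item[(1)] A truncation argument derives a Nash inequality from the spectral
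profile of $u$ \cite[Lemma 2.1]{SCZ}.
\item[(2)] A passage to continuous time and Coulhon's theorem \cite{Cou} bound
$\Phi_G$ above in terms of the profile. Read backwards, this shows that there
exist functions with small support and small energy
\cite[Theorem 2.2 and Lemma 2.5]{SCZ}.
\item[(3)] Separating short and long jumps bounds the profile of $\phi$ in
terms of that of $u$ \cite[Theorem 2.13]{SCZ}.
\item[(4)] A spectral estimate of Coulhon--Grigor'yan type \cite{CG} leads back
to $\phi^{(2n)}(e)$ \cite[Lemma 3.1]{SCZ}.
\end{enumerate}

We keep the splitting of jumps in (3) and the test function principle behind
(4), and we dispense with (1) and (2). The point is that the support of the
test function is irrelevant: only the ratio of its $L^1$ and $L^2$ norms
matters. One can therefore use $u^{(m)}$ itself, whose norms and energy are
given exactly by $\Phi_G(m)$ and $\Phi_G(m+1)$. One instance of the
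Cauchy--Schwarz inequality, (\ref{convex}) below, is then applied once to $u$
and once to $\phi$. No profile, Nash inequality, semigroup or spectral theorem
appears, and locally compact groups need no separate treatment.

The individual inequalities are classical. Lower bounds from test functions go
back at least to \cite[Proposition II.2]{Cou} and \cite{CG}. Convolution powers
are used as almost invariant vectors in \cite{Avez,EO}; see also \cite{LP}.
The log-convexity of $\Phi_G$ is used much as it is here, for a different
problem, in \cite[Corollary 3.4]{Gou}. The averaging that ends the proof of
Lemma \ref{lem-power} is the one in \cite[Lemma 2.1]{EO}, where it is credited
to Guichardet; compare \cite[Proposition VII.3.2]{VSCC}.

For the upper bounds, we use the fact that the density in Definition \ref{def}
may depend on $n$. This reduces the mixtures of \cite[Section 4.2]{BSC}, which
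originate in work of Varopoulos and Saloff-Coste, to finite sums. On
lamplighter groups it lets a walk on a hypercube replace the Donsker--Varadhan
theorem. Comparison with such product chains was used for isoperimetric
profiles in \cite[Section 3]{SCZwr}. The densities constructed in \cite{BSC} do
not depend on $n$, which is additional information that we do not recover.

\section{Convolution powers as test functions}\label{sec-main}

Write $f_x(y)=f(yx)$. Since $G$ is unimodular, $f\mapsto f_x$ is an isometry of
$L^2(G)$. For a symmetric density $\phi$, the map
$f\mapsto f*\phi=\int f_x\,\phi(x)\,dx$ is a self-adjoint contraction of
$L^2(G)$. If $\phi$ is also bounded, then
$\phi^{(2n)}(e)=\|\phi^{(n)}\|_2^2$.

A \emph{test function} is a nonnegative $f\in L^1(G)\cap L^2(G)$ with
$\|f\|_2=1$. For such $f$, set $\Delta_f(x)=\|f_x-f\|_2$. The triangle
inequality and the invariance of the norm give
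\begin{equation}\label{subadd}
\Delta_f(xy)\le\Delta_f(x)+\Delta_f(y),\qquad \Delta_f(x^{-1})=\Delta_f(x),
\qquad \Delta_f(x)\le|x|\sup_U\Delta_f .
\end{equation}
Since $\frac12\Delta_f(x)^2=1-\langle f_x,f\rangle$ and $f\ge0$, we have
\begin{equation}\label{energy}
\tfrac12\Delta_f^2\le1,\qquad
\tfrac12\int\Delta_f^2\,\phi\,d\lambda=1-\langle f*\phi,f\rangle .
\end{equation}
Finally, the positive numbers $a_k=\|f*\phi^{(k)}\|_2$, with $a_0=\|f\|_2=1$,
satisfy
\begin{equation}\label{convex}
a_k^2=\langle f*\phi^{(k-1)},f*\phi^{(k+1)}\rangle\le a_{k-1}a_{k+1},
\qquad k\ge1.
\end{equation}
Thus the ratios $a_{k+1}/a_k$ are nondecreasing.

\begin{lem}\label{lem-test}
Let $\rho$ be admissible. There are constants $C,r_0$ such that, if $r\ge r_0$
and $f$ is a test function with $\Delta_f(x)\le|x|/r$ for all $x$, then
\[
\wPhi_{G,\rho}(n)\ge\|f\|_1^{-2}\exp\bigl(-Cn/\rho(r)\bigr),\qquad n\ge1.
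\]
\end{lem}

\begin{proof}
Let $\phi$ be a bounded symmetric density satisfying (\ref{weak}). By
Minkowski's inequality and (\ref{convex}),
\[
\|f\|_1\,\phi^{(2n)}(e)^{1/2}=\|f\|_1\|\phi^{(n)}\|_2
\ge a_n\ge a_1^n\ge\langle f*\phi,f\rangle^n .
\]
Let $d\mu=\phi\,d\lambda$. Letting $s\uparrow\rho(t)$ in (\ref{weak}) gives
$\mu(|x|>t)\le KM/\rho(t)$. Hence, by (\ref{energy}) and (\ref{adm}),
\[
1-\langle f*\phi,f\rangle\le\int\min\Bigl\{1,\frac{|x|^2}{r^2}\Bigr\}\,d\mu
=\frac2{r^2}\int_0^r t\,\mu(|x|>t)\,dt
\le\frac{2KM}{r^2}\int_0^r\frac{t\,dt}{\rho(t)}\le\frac{C'}{\rho(r)},
\]
where $C'=2KMC_\rho/(2-\theta)$. Choose $r_0>0$ with $\rho(r_0)\ge2C'$. Since
$1-t\ge e^{-2t}$ on $[0,1/2]$, the result follows with $C=4C'$.
\end{proof}

\begin{lem}\label{lem-power}
There is a constant $C$ such that, for all $m\ge2$ and $x\in G$, the test
function $f=u^{(m)}/\|u^{(m)}\|_2$ satisfies
\[
\|f\|_1^{-2}=\Phi_G(m),\qquad
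\Delta_f(x)^2\le\frac{C|x|^2}{m}\log\frac{\Phi_G(1)}{\Phi_G(m)} .
\]
\end{lem}

\begin{proof}
The equality holds because $\|u^{(m)}\|_1=1$. By (\ref{convex}), applied to the
density $u$ and the test function $u/\|u\|_2$, the ratios
$q_k=\Phi_G(k+1)/\Phi_G(k)$ are nondecreasing. So
$q_m^{m-1}\ge q_1\cdots q_{m-1}=\Phi_G(m)/\Phi_G(1)$. As
$\langle f*u^{(2)},f\rangle=\|f*u\|_2^2=q_m$, (\ref{energy}) gives
\[
\tfrac12\int\Delta_f^2\,u^{(2)}\,d\lambda=1-q_m\le-\log q_m
\le\frac1{m-1}\log\frac{\Phi_G(1)}{\Phi_G(m)} .
\]
The function $u^{(2)}$ is continuous and positive on the compact set
$\overline U^2$, so $u^{(2)}\ge\kappa>0$ there. For $s,y\in U$, (\ref{subadd})
gives $\Delta_f(s)^2\le2\Delta_f(sy)^2+2\Delta_f(y)^2$. Integrating over
$y\in U$, we get
\[
\lambda(U)\,\Delta_f(s)^2\le4\int_{U^2}\Delta_f^2\,d\lambda
\le\frac4\kappa\int\Delta_f^2\,u^{(2)}\,d\lambda .
\]
The last inequality in (\ref{subadd}) finishes the proof, with
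$C=16/(\kappa\lambda(U))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By hypothesis, $\log(\Phi_G(1)/\Phi_G(m))\le Cm^\gamma$. The function $f$ of
Lemma \ref{lem-power} therefore satisfies $\Delta_f(x)\le|x|/r$ with
$r=bm^{(1-\gamma)/2}$. Fix an integer $m_0\ge2$ such that $r\ge r_0$ when
$m\ge m_0$. Lemma \ref{lem-test} gives
\[
\wPhi_{G,\rho_\alpha}(n)\ge
\exp\bigl(-cm^\gamma-Cn\,m^{-\alpha(1-\gamma)/2}\bigr),
\qquad m\ge m_0,\ n\ge1 .
\]
For $m=m_0\lceil n^{\gamma_\alpha/\gamma}\rceil$, both $m^\gamma$ and
$n\,m^{-\alpha(1-\gamma)/2}$ are at most a constant times $n^{\gamma_\alpha}$.
\end{proof}

\section{Applications: further lower bounds on $\Phi_{G,\rho}$}\label{sec-low}

From now on, $\rho$ is any admissible function. By (\ref{adm}), multiplying $r$
by a constant changes $\rho(r)$ by at most a constant factor. We use this
without further comment.

The proof just given does not depend on the form of the lower bound on
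$\Phi_G$. If $\Phi_G(m)\ge e^{-L(m)}$ with $L(m)\ge1$, then Lemmas
\ref{lem-test} and \ref{lem-power} give
\begin{equation}\label{general}
-\log\wPhi_{G,\rho}(n)\le L(m)+\frac{Cn}{\rho\bigl(\sqrt{m/L(m)}\bigr)}
\end{equation}
for all $n\ge1$ and all $m$ such that $m/L(m)$ is large enough. This is our
counterpart of \cite[Theorems 3.2--3.4]{BSC} and \cite[Theorem 3.2]{SCZ}. It
requires no regularity of $L$.

To prove (\ref{twosided}) it suffices to show that, for all large $r$ and all
$n\ge1$,
\begin{align}
\wPhi_{G,\rho}(n)&\ge\exp\bigl(-CN(r)-Cn/\rho(r)\bigr),\label{LB}\\
\Phi_{G,\rho}(n)&\le\exp\bigl(-cN(r)\bigr)+\exp\bigl(-cn/\rho(r)\bigr),
\label{UB}
\end{align}
and then to take $r=r_n$.

\begin{proof}[Proof of the lower bounds in cases {\rm(a)} and {\rm(b)}]
In case (b), (\ref{LB}) follows from (\ref{general}) with $L(m)=Cm^{1/3}$ and
$m=\lceil r^3\rceil$.

In case (a), take the usual cutoff $g(x)=(r-|x|)_+$ and $f=g/\|g\|_2$. For
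$s\in U$ we have $|g_s-g|\le\mathbf 1_{B(r+1)}$, while $g\ge r/2$ on $B(r/2)$.
Hence
\[
\Delta_f(s)^2\le\frac{4V(r+1)}{r^2\,V(r/2)}\le\frac C{r^2},
\qquad \|f\|_1^2\le V(r),
\]
the second bound by the Cauchy--Schwarz inequality. By (\ref{subadd}) and Lemma
\ref{lem-test},
\[
\wPhi_{G,\rho}(n)\ge c\,r^{-D}\exp\bigl(-Cn/\rho(r)\bigr).
\]
This gives (\ref{LB}). With $\rho=\rho_\alpha$ and $r=n^{1/\alpha}$, it also
gives the lower bound in (\ref{poly}).
\end{proof}

\section{Upper bounds on $\Phi_{G,\rho}$ from volume growth}\label{sec-up}

For a relatively compact symmetric Borel neighborhood $E$ of $e$, set
$v_E=\lambda(E)^{-2}\mathbf 1_E*\mathbf 1_E$. This is a symmetric continuous
density, bounded by $1/\lambda(E)$ and vanishing outside $E^2$. Let
$\varepsilon=\min\{1/2,K-1\}$, and consider finite sums
\begin{equation}\label{mix}
\phi=\Bigl(1-\sum_kp_k\Bigr)v_\Omega+\sum_kp_k\,v_{B(R_k)},
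\qquad \sum_kp_k\,\rho(2R_k)\le\varepsilon,
\end{equation}
where $p_k\ge0$, $R_k\ge1$ and $V(R_k)\ge1$. Since $\rho\ge1$, such a $\phi$ is
a convex combination. It is bounded by $1$, and its $\rho$-moment is at most
$M+\varepsilon\le KM$. Hence $\Phi_{G,\rho}(n)\le\phi^{(2n)}(e)$.

We estimate $\phi^{(2n)}$ by expanding it into convolution products. As $G$ is
unimodular, a convolution product of densities is bounded by the supremum of
any one of its factors.

\begin{proof}[Proof of {\rm(\ref{UB})} in cases {\rm(a)} and {\rm(b)}]
Use a single radius $r$ in (\ref{mix}), with weight $p=\varepsilon/\rho(2r)$.
The product $v_\Omega^{(2n)}$ is bounded by $1$ and has weight $(1-p)^{2n}$.
Every other product is bounded by $1/V(r)$. Thus
\[
\Phi_{G,\rho}(n)\le\frac1{V(r)}+\exp\bigl(-2\varepsilon n/\rho(2r)\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in {\rm(\ref{poly})}]
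Fix an integer $k_0\ge0$ with $V(2^{k_0})\ge1$. Let $J$ be the largest integer
with $2^{J\alpha}\le bn$, and take $R_k=2^k$ and $p_k=D/n$ for $k_0\le k\le J$.
Then $\sum_kp_k\rho_\alpha(2R_k)\le C2^{J\alpha}/n\le Cb$, so (\ref{mix}) holds
if $b$ is a small enough constant. Let $n$ be so large that $J\ge k_0$.

For $k_0-1\le k\le J$, the products that involve no radius larger than $2^k$
have total weight
\[
\bigl(1-(J-k)D/n\bigr)^{2n}\le e^{-2(J-k)D}\le4^{-(J-k)D}.
\]
Sorting the products by the largest radius that occurs in them, we obtain
\[
\phi^{(2n)}(e)\le4^{-(J-k_0+1)D}+C\sum_{k=k_0}^J4^{-(J-k)D}\,2^{-kD}
\le C2^{-JD}\le Cn^{-D/\alpha}.\qedhere
\]
\end{proof}

\section{The lamplighter groups $(\Z/2\Z)\wr\Z^d$}\label{sec-wr}

It remains to prove (\ref{LB}) and (\ref{UB}) in case (c). Here $\lambda$ is the
counting measure. The elements of $G$ are the pairs $(\eta,k)$ with $k\in\Z^d$
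and $\eta:\Z^d\to\Z/2\Z$ finitely supported, and
\[
(\eta,k)(\eta',k')=\bigl(\eta+\eta'(\cdot-k),\,k+k'\bigr).
\]
Let $U$ consist of the identity, the switch $(\mathbf 1_{\{0\}},0)$ and the
moves $(0,k)$ with $\|k\|_1=1$. Another choice of $U$ changes $|\cdot|$ by a
bounded factor and affects only the constants below. Set
\[
Q_r=\{k\in\Z^d:\|k\|_\infty\le r\},\qquad q=\#Q_r\asymp r^d .
\]

\begin{proof}[Proof of {\rm(\ref{LB})} in case {\rm(c)}]
We use the standard test function for this group (compare \cite{CGP}). Let
$g(\eta,k)=(r-\|k\|_\infty)_+$ if $\eta$ is supported in $Q_r$, let
$g(\eta,k)=0$ otherwise, and set $f=g/\|g\|_2$. Right multiplication by the
switch changes $\eta$ only at $k$, so it leaves $g$ invariant. For a move $s$,
\[
\Delta_f(s)^2\le\frac{2^q\,\#Q_{r+1}}{2^q\,(r/2)^2\,\#Q_{r/2}}\le\frac C{r^2}.
\]
The support of $f$ has at most $q2^q$ points, so
$\|f\|_1^2\le q2^q\le\exp(Cr^d)$. Now apply (\ref{subadd}) and Lemma
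\ref{lem-test}.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{UB})} in case {\rm(c)}]
The elements $t_k=(\mathbf 1_{\{k\}},0)$, $k\in Q_r$, have length at most
$2dr+1$. They form a basis of a subgroup isomorphic to $(\Z/2\Z)^q$. Let
$p=\varepsilon/\rho(2dr+1)\le1/2$, and let $\phi$ give mass $1-p$ to $e$ and
mass $p/q$ to each $t_k$. Then $\phi$ is symmetric, $\phi\le1$, and its
$\rho$-moment is at most $\rho(0)+\varepsilon\le KM$.

On that subgroup, the Fourier transform of $\phi$ equals $1-2pj/q\in[0,1]$ at
each character that sends exactly $j$ of the $t_k$ to $-1$. Therefore
\[
\Phi_{G,\rho}(n)\le\phi^{(2n)}(e)
=2^{-q}\sum_{j=0}^q\binom qj\Bigl(1-\frac{2pj}q\Bigr)^{2n}
\le\Bigl(\frac{1+e^{-4pn/q}}2\Bigr)^q\le e^{-\min\{q/4,\,pn\}} .
\]
The last step uses $1-e^{-t}\ge\frac12\min\{1,t\}$. This proves (\ref{UB}) and
completes the proof of Theorem \ref{th-sharp}.
\end{proof}

\appendix
\section{Appendix: the interpolation inequality}

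The comparison of quadratic forms in \cite[Theorem 2.7]{BSC} was not used
above. Since it has independent interest, we note that it too has a short
proof, by the spectral cutoff familiar from real interpolation.

\begin{pro}
Let $A$ be a nonnegative self-adjoint operator on $L^2(G)$ with domain $D_A$.
Let $\delta:G\to[0,\infty)$ be measurable and $C_0\ge1$, and suppose that
\[
\|f_h-f\|_2\le C_0\,\delta(h)\|A^{1/2}f\|_2,\qquad f\in D_A,\ h\in G.
\]
Let $\omega$ be positive and nondecreasing on $(0,\infty)$, with $\omega(s)/s$
nonincreasing. Set $\psi(0)=0$ and
$\psi(z)=z^2\int_0^\infty e^{-zs}\omega(s)\,ds$ for $z>0$. Let $\rho\ge1$ be any
nondecreasing function such that $2t^2/\omega(t^2)\le C_1^2\rho(t)$ for $t>0$.
Then, for every $f\in D_A$ and every probability measure $\mu$ with
$\mu(\rho\circ\delta)<\infty$,
\[
\frac12\int\|f_h-f\|_2^2\,d\mu(h)
\le4C_0^2C_1^2\,\mu(\rho\circ\delta)\,\|\psi(A)^{1/2}f\|_2^2 .
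\]
\end{pro}

\begin{proof}
If $\delta(h)=0$, then $f_h=f$. Otherwise put $t=\delta(h)$ and write
$f=f'+f''$ with $f'=\mathbf 1_{[0,t^{-2}]}(A)f$. If $\nu$ is the spectral
measure of $f$, then
\[
\|f_h-f\|_2^2\le2C_0^2t^2\|A^{1/2}f'\|_2^2+8\|f''\|_2^2
\le8C_0^2\int\min\{1,t^2z\}\,d\nu(z).
\]
Since $\omega(s)\ge\omega(t^2)\min\{1,s/t^2\}$, we have
\[
\psi(z)\ge\frac{\omega(t^2)}{t^2}\bigl(1-e^{-t^2z}\bigr)
\ge\frac{\min\{1,t^2z\}}{C_1^2\rho(t)} .
\]
Combine the two estimates and integrate in $h$.
\end{proof}

The hypothesis on $\rho$ in \cite[Theorem 2.7]{BSC} implies the one above,
because the function $\xi(T)=\int_0^T(s\omega(s))^{-1/2}ds$ used there is at
least $2(T/\omega(T))^{1/2}$. The constant is printed there as $8C_0^2C_1$;
rescaling $\omega$ shows that $C_1$ should be squared.

\begin{thebibliography}{99}

\bibitem{Avez} A. Avez, Limite de quotients pour des marches al\'eatoires sur
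des groupes, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{276} (1973),
317--320.

\bibitem{BSC} A. Bendikov and L. Saloff-Coste, Random walks driven by low moment
measures, \emph{Ann. Probab.} \textbf{40} (2012), 2539--2588.

\bibitem{Cou} T. Coulhon, Ultracontractivity and Nash type inequalities,
\emph{J. Funct. Anal.} \textbf{141} (1996), 510--539.

\bibitem{CG} T. Coulhon and A. Grigor'yan, On-diagonal lower bounds for heat
kernels and Markov chains, \emph{Duke Math. J.} \textbf{89} (1997), 133--199.

\bibitem{CGP} T. Coulhon, A. Grigor'yan and C. Pittet, A geometric approach to
on-diagonal heat kernel lower bounds on groups, \emph{Ann. Inst. Fourier}
\textbf{51} (2001), 1763--1827.

\bibitem{EO} A. Erschler and N. Ozawa, Finite-dimensional representations
constructed from random walks, \emph{Comment. Math. Helv.} \textbf{93} (2018),
555--586. Numbering follows arXiv:1609.08585.

\bibitem{Gou} A. Gournay, Entropy, isoperimetry and the total variation profile
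of random walks, arXiv:2610.16834 (2026).

\bibitem{LP} J. R. Lee and Y. Peres, Harmonic maps on amenable graphs and a
diffusive lower bound for random walks, \emph{Ann. Probab.} \textbf{41} (2013),
3392--3419.

\bibitem{PSC} C. Pittet and L. Saloff-Coste, On the stability of the behavior of
random walks on groups, \emph{J. Geom. Anal.} \textbf{10} (2000), 713--737.

\bibitem{SCZslow} L. Saloff-Coste and T. Zheng, Random walks under slowly
varying moment conditions on groups of polynomial volume growth, \emph{Ann. Fac.
Sci. Toulouse Math. (6)} \textbf{24} (2015), 837--855.

\bibitem{SCZ} L. Saloff-Coste and T. Zheng, Random walks and isoperimetric
profiles under moment conditions, \emph{Ann. Probab.} \textbf{44} (2016),
4133--4183. Numbering follows arXiv:1501.05929.

\bibitem{SCZwr} L. Saloff-Coste and T. Zheng, Isoperimetric profiles and random
walks on some permutation wreath products, arXiv:1510.08830.

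\bibitem{VSCC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon,
\emph{Analysis and Geometry on Groups}, Cambridge Univ. Press, 1992.

\end{thebibliography}
\end{document}
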